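\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title{Odd coloring of graphs with maximum degree\\ congruent to $3$ modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph is {\it odd} if every nonempty open neighborhood contains some color an odd number of times.
Caro, Petru\v sevski, and \v Skrekovski conjectured that $\Delta+1$ colors suffice for every connected graph with maximum degree $\Delta\geq 3$, and proved this for $\Delta=3$.
Dai, Ouyang, and Pirot obtained the bounds $\Delta+O(\log\Delta)$ and $\lfloor 3\Delta/2\rfloor+2$.

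We prove the conjecture for every $\Delta\equiv 3\pmod 4$. In particular, graphs with maximum degree $7$ have an odd coloring with $8$ colors.
We also show that $\Delta+2$ colors suffice for every $\Delta\geq 5$ that is not divisible by $4$.
The proof is deterministic and splits off four colors at a time.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs.
A proper coloring of a graph $G$ is an {\it odd coloring} if, for each vertex $v$ that is not isolated, some color is used on an odd number of neighbors of $v$.
The least number of colors in an odd coloring of $G$ is its {\it odd chromatic number} $\chi_o(G)$.

Petru\v sevski and \v Skrekovski~\cite{PS} defined this parameter and studied it on planar graphs, for which Jim\'enez, Lintzmayer, and Sambinelli~\cite{JLS} recently proved the bound $7$.
Bounds in terms of the maximum degree $\Delta$ begin with Caro, Petru\v sevski, and \v Skrekovski~\cite{CPS}.
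They showed that $\chi_o(G)\leq 2\Delta$ for nontrivial connected graphs other than $C_5$, and they proposed that the greedy bound for proper colorings remains valid.

\begin{conjecture}[\cite{CPS}]\label{conj}
If $G$ is a connected graph with maximum degree $\Delta\geq 3$, then $\chi_o(G)\leq\Delta+1$.
\end{conjecture}

The bound is attained by $K_{\Delta+1}$.
The case $\Delta=3$ is proved in~\cite{CPS}, and we know of no other value of $\Delta$ for which a proof has appeared.
Dai, Ouyang, and Pirot~\cite{DOP} showed that
\[
\chi_o(G)\leq \Delta+\lceil 4(\ln\Delta+\ln\ln\Delta+3)\rceil
\quad\text{and}\quad
\chi_o(G)\leq\lfloor 3\Delta/2\rfloor+2 .
\]
The stronger conjecture for proper conflict-free colorings~\cite{CPS2} is known to hold asymptotically; see~\cite{CL,LR,CDOP}.

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $k\geq 7$ with $k\equiv 0$ or $3\pmod 4$.
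If all degrees in a graph $G$ are at most $k-1$, and all even degrees are at most $k-2$, then $\chi_o(G)\leq k$.
\end{theorem}

If $\Delta\geq7$ and $\Delta\equiv3\pmod 4$, then $k=\Delta+1$ satisfies the hypotheses, since $\Delta$ is odd.
Together with the case $\Delta=3$, this settles Conjecture~\ref{conj} for a whole residue class.

\begin{corollary}
If $G$ has maximum degree $\Delta\equiv 3\pmod 4$, then $\chi_o(G)\leq\Delta+1$.
\end{corollary}

For the other residues we do not reach the conjectured bound.
Taking $k=\Delta+2$ or $k=\Delta+3$ gives the following.

\begin{corollary}
Let $G$ have maximum degree $\Delta\geq4$.
Then $\chi_o(G)\leq\Delta+2$ if $\Delta\equiv 1$ or $2\pmod 4$, and $\chi_o(G)\leq\Delta+3$ if $\Delta\equiv0\pmod 4$.
\end{corollary}

We partition the vertices by minimizing a potential, as in Lov\'asz's decomposition theorem~\cite{Lovasz}, and color the two parts from disjoint palettes.
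It was observed in~\cite{CPS} that odd colorings of the parts combine when neither part has an isolated vertex.
Isolated vertices are therefore the main difficulty.
The parity condition of such a vertex is passed to the other part as a hyperedge, so we work with graph--hypergraph pairs, as in~\cite{CL,DOP}.
In return, the color of that vertex can be chosen late and used to repair the parity at one of its neighbors.
Repairs of this kind, made by vertices of degree $2$, appear in~\cite{PS} and in the treatment of easy vertices by Cho, Choi, Kwon, and Park~\cite{CCKP}.

Section~\ref{sec:key} contains a key lemma on colorings with four colors, together with a strengthening of Theorem~\ref{thm:main} that is suited to induction.
We choose the partition in Section~\ref{sec:partition} and color its parts in Section~\ref{sec:color}.
Section~\ref{sec:future} discusses the remaining cases.

\section{Preliminaries and a key lemma}\label{sec:key}

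We write $N(v)$ and $d(v)$ for the neighborhood and the degree of $v$.
For a vertex set $U$, let $N_U(v)=N(v)\cap U$ and $d_U(v)=|N_U(v)|$.
Families of sets may have repeated members, which are counted separately.

A set of colored vertices is {\it odd} if some color appears on it an odd number of times.
We use three simple facts throughout.
\begin{itemize}
\item A set of odd size is odd.
\item If $A$ and $B$ are colored from disjoint palettes, then $U\subseteq A\cup B$ is odd whenever $U\cap A$ or $U\cap B$ is odd.
\item If all vertices of $U$ but one are colored, then at most one color for the last vertex fails to make $U$ odd.
\end{itemize}
A {\it constraint} is a set that we require to be odd. Thus an edge is a constraint of size $2$.
When $q$ colors are available and $v$ lies in at most $q-1$ constraints, we may {\it remove} $v$ and discard the constraints containing it.
By the third fact, a coloring that satisfies the remaining constraints extends to $v$.
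Note that removing $v$ does not discard the constraint $N(v)$.

Let $H$ be a graph and let $D\subseteq V(H)$.
An {\it island} of $H$ is a component that is a single vertex or a $5$-cycle and has all its vertices in $D$.
A {\it pendant} of a vertex $v$ is an island of $H-v$ that contains a neighbor of $v$.
Let $t(v)$ be the number of pendants of $v$.

\begin{lemma}\label{lem:nested}
Let $K$ be a pendant of $x$, and suppose that $u\in K$ also has a pendant.
Then the component containing $x$ has one of the following forms.
\begin{enumerate}[\rm(I)]
\item It consists of $K$ and a pendant of $u$ containing $x$, joined only by the edge $ux$.
\item It consists of the $5$-cycle $K=uaa'b'b$ and the vertex $x$, which is adjacent to $a$, $b$, and possibly $u$.
\end{enumerate}
In both cases all its vertices are in $D$, we have $t(u)=t(x)=1$, and no other vertex of the component has a pendant.
\end{lemma}
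\begin{proof}
Let $K'$ be a pendant of $u$. Recall that $x$ is the only vertex outside $K$ with a neighbor in $K$.
If $K'$ is disjoint from $K$, then $x\in K'$ and $x$ has no neighbor in $K-u$, which gives (I).
Otherwise $K$ is a $5$-cycle and $K'$ contains the path $K-u$.
Then $K'$ is a $5$-cycle whose fifth vertex is $x$, which gives (II).
The last sentence follows by inspection.
\end{proof}

The key lemma is related to the results on subcubic graphs in~\cite{CPS,LY}.
Its proof uses Brooks' Theorem~\cite{Brooks} in the following form: a graph with maximum degree at most $4$ and no $K_5$ component is $4$-colorable.

\begin{lemma}\label{lem:key}
Let $H$ be a graph, let $D\subseteq V(H)$, and suppose that $H$ has no island.
Let $\F$ be a family of nonempty vertex sets, and let $p(v)$ be the number of its members containing $v$.
Let $S\subseteq V(H)\setminus D$ consist of vertices $v$ with $d(v)=4$ and $t(v)=p(v)=0$.
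Assume the following.
\begin{enumerate}[\rm(a)]
\item Every $v\notin S$ satisfies $d(v)-t(v)+p(v)\leq 3$.
\item If $v\in D$, $d(v)\leq 3$, and equality holds in {\rm(a)}, then $p(v)\leq t(v)$.
\item No component of $H$ is an {\em obstruction}, that is, a $K_5$ on vertices of $S$ in which some edges (possibly none) are subdivided once by vertices of $D$.
\end{enumerate}
Then $H$ has a proper $4$-coloring in which every member of $\F$, and $N(v)$ for every $v\in D$, is odd.
\end{lemma}
\begin{proof}
The constraints are the edges, the members of $\F$, and the sets $N(v)$ for the vertices $v\in D$ of even degree.
By (a) and (b), a vertex $v\in D$ with $t(v)=0$ has $p(v)\leq1$ if $d(v)=1$, and $p(v)=0$ if $d(v)\geq2$.

\smallskip\noindent{\it Step 1: the components in Lemma~\ref{lem:nested}.}
In such a component, only $u$ and $x$ can lie in members of $\F$.
By (a) and (b), each of them lies in at most two members if it has degree $1$, and in at most one otherwise.
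In case (I), remove the four vertices of degree $2$ of each $5$-cycle, in order along the cycle, and then remove $u$ and $x$.
In case (II), remove $a',b',u,x,a,b$ in this order if $ux$ is not an edge, and $a',b',a,b,u,x$ if it is.
Each vertex lies in at most three constraints when it is removed.

\smallskip\noindent{\it Step 2: pendants.}
In the remaining components, no vertex of a pendant has a pendant.
Hence distinct pendants are disjoint: if $K'$ meets a pendant $K$ of $x$ and has a vertex outside $K$, then $x\in K'$.
A one-vertex pendant of $x$ lies only in one edge, in $N(x)$, and in at most one member of $\F$, so we remove it.

We next show that the $5$-cycle pendants of $x$ can be colored after all other remaining vertices.
They meet no member of $\F$.
Let $K=u_0u_1u_2u_3u_4$ be one of them, and let $J=N(x)\cap K$.
By (a) we have $|J|\leq4$, so we may assume that the set of indices of $J$ is one of
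\[
\{0\},\quad\{0,1\},\quad\{0,2\},\quad\{4,0,1\},\quad\{4,0,1,2\},\quad\{0,2,3\}.
\]
Color $u_0,\ldots,u_4$ with $1,2,3,4,2$.
Then $N(u_i)$ is odd for all $i$, since the vertices of $J$ have degree $3$ and $u_0\in J$.
At most three colors appear on $J$, so after permuting the colors we may assume that $J$ avoids the color of $x$.

Color the $5$-cycle pendants of $x$ in non-increasing order of $|J|$, and consider the last one.
In the first five cases, one or two colors appear an odd number of times on $J$.
This set of colors can be changed by permuting the three colors not used on $x$, so we can make $N(x)$ odd.
In the sixth case, (a) shows that $K$ is the only $5$-cycle pendant of $x$ and that $x$ has at most one other neighbor outside its pendants.
If the constraint $N(x)$ has not been discarded, then $x$ has no one-vertex pendant.
So $d(x)\leq4$ and three distinct colors appear on $N(x)$, which is therefore odd.

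\smallskip\noindent{\it Step 3: the rest.}
Delete the $5$-cycle pendants and the constraints meeting them.
Each remaining vertex outside $S$ now lies in at most three edges and members of $\F$ in total.
If a constraint $N(v)$ remains, then $t(v)=0$, so $d(v)=2$ and $p(v)=0$.
Call $v$ {\it active} as long as both $v$ and the constraint $N(v)$ remain.
An active vertex lies only in its two edges and in the sets $N(w)$ for its active neighbors $w$.

A cycle of active vertices is a component of $H$ whose length is not $5$.
We color it by concatenating blocks $123$ and $1234$.
After that, as long as there is an active vertex, there is one with at most one active neighbor, and we remove it.
When no vertex is active, every remaining constraint $N(y)$ belongs to a removed vertex $y$ and takes the place of the two edges at $y$.
Thus each vertex outside $S$ lies in at most three constraints, and we remove all of them.

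The constraints that are left are pairs of vertices of $S$, and they form a graph with maximum degree at most $4$.
A $K_5$ in this graph would come from an obstruction, so Brooks' Theorem completes the proof.
\end{proof}

We now state the result that is proved by induction.
Let $H$ be a graph, let $D$ be a set of vertices of positive even degree, and let $\F$ be a family of nonempty vertex sets.
The {\it load} $\ell(v)$ of a vertex $v$ is $d(v)$ plus the number of members of $\F$ containing $v$.
The triple $(H,D,\F)$ is a {\it $k$-system} if
\[
\ell(v)\leq k-1\ \text{ for all }v,\qquad\text{and}\qquad \ell(v)\leq k-2\ \text{ for }v\in D.
\]
A vertex set is {\it peelable} if it has an ordering $u_1,\ldots,u_m$ such that, for each $i$, some $F_i\in\F$ satisfies $F_i\cap\{u_i,\ldots,u_m\}=\{u_i\}$.
We call $F_i$ the {\it witness} of $u_i$.
Subsets of peelable sets are peelable.
A {\it solution} of a $k$-system is a proper $k$-coloring of $H$ in which every member of $\F$ is odd and the set $\{v\in D: N(v)\text{ is not odd}\}$ is peelable.

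\begin{theorem}\label{thm:system}
Let $k\geq3$ with $k\equiv0$ or $3\pmod4$, and let $(H,D,\F)$ be a $k$-system.
If $k=4$, then assume that $H$ has no island.
Then the system has a solution.
\end{theorem}

To deduce Theorem~\ref{thm:main}, let $H=G$, let $D$ be the set of all vertices of positive even degree, and let $\F$ be empty.
Only the empty set is peelable, so a solution is an odd coloring.

\section{Choosing a partition}\label{sec:partition}

We prove Theorem~\ref{thm:system} by induction on $k$.
If $k=3$, then $D=\emptyset$ and the vertices can be removed in any order.
If $k=4$, then each $v\in D$ has degree $2$ and lies in no member of $\F$, so Lemma~\ref{lem:key} applies with $S=\emptyset$.

Now let $k=r+4$ with $r\geq3$, and suppose that $(H,D,\F)$ is a $k$-system with no solution and with as few vertices as possible.

\begin{claim}\label{cl:noisland}
The graph $H$ has no island.
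\end{claim}
\begin{proof}
An island of $H$ is a $5$-cycle $K=u_0u_1u_2u_3u_4$, since vertices of $D$ have positive degree.
Delete $K$ and all members of $\F$ meeting it, and solve the smaller system.
If no member of $\F$ meets $K$, then give $K$ five distinct colors.
Otherwise, say $u_0\in F\in\F$.
Omit the constraint $N(u_0)$ and remove $u_1,u_2,u_3,u_4,u_0$ in this order.
At its turn, each vertex lies in at most $k-4$ members of $\F$ and at most three other constraints, so the coloring extends to $K$.
Appending $u_0$, with witness $F$, to the peelable set of the smaller system gives a peelable set.
Either way we obtain a solution, a contradiction.
\end{proof}

Let $A\subseteq V(H)$ and $B=V(H)\setminus A$.
We will use four colors on $A$ and $r$ colors on $B$.
From now on, islands and pendants are those of $H[A]$.
A vertex is {\it big} if it is in $D$ and has degree at least $4$ in $H$.
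\begin{itemize}
\item A big vertex $z\in B$ is {\it stranded} if $d_B(z)=0$. It is a {\it leaf} of $v$ if $N_B(z)=\{v\}$.
\item The {\it inner sets} are the members of $\F$ contained in $A$ and the sets $N(z)$ for stranded $z$.
\item If $r=4$, then a {\it ring} is a component of $H[B]$ that is a $5$-cycle whose vertices are in $D$ and have degree $6$ in $H$. Such vertices lie in no member of $\F$. If $r\neq4$, then there are no rings.
\end{itemize}
Let $\theta(v)=3$ for $v\in D$ and $\theta(v)=7/2$ otherwise, and define
\[
\Phi(A)=|E(H[A])|+\#\text{islands}+\#\text{inner sets}+\#\text{rings}-\sum_{v\in A}\theta(v).
\]
We call $A$ {\it optimal} if it minimizes $\Phi$.

Let $X$ be a peelable set of stranded vertices.
\begin{itemize}
\item A stranded vertex is {\it safe} if it is in $X$ or is adjacent to a one-vertex island.
\item An inner set is {\it open} if it contains no one-vertex island and is not one of the sets $N(z)$ with $z\in X$.
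\item A vertex of $D$ is {\it free} if it has degree $4$ in $H$ and every member of $\F$ containing it meets $X$.
\end{itemize}
Choose the pair $(A,X)$ according to the following rules, in order of priority.
\begin{enumerate}[(R1)]
\item The set $A$ is optimal.
\item The number of safe vertices is maximum.
\item The number of free vertices in $B$ is maximum.
\item The quantity $\Psi=9\cdot\#\text{islands}+11\cdot\#\text{open sets}-10|A|$ is minimum.
\end{enumerate}

We record the effect of moving one vertex. The two formulas below hold for every partition.
Brackets denote $1$ if the enclosed statement holds and $0$ otherwise, and $\delta$ denotes the change in the number of rings.
For $v\in A$, let
\[
\alpha(v)=d_A(v)-t(v)+\#\{\text{inner sets containing }v\}.
\]
Moving $v$ to $B$ changes $\Phi$ by
\begin{equation}\label{eq:AB}
\theta(v)-\alpha(v)-[v\text{ is in an island}]+[v\text{ becomes stranded}]+\delta.
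\end{equation}
For $v\in B$, a set $F\in\F$ is {\it private} to $v$ if $F\cap B=\{v\}$.
Let $\pi(v)$ be the number of private sets of $v$ plus the number of leaves of $v$.
Let $\iota(v)$ be the number of islands containing a neighbor of $v$, and let
\[
\alpha(v)=d_A(v)-\iota(v)+\pi(v).
\]
Say that $v$ {\it lands} if it lies in an island after being moved to $A$.
This requires $\iota(v)=0$ and $d_A(v)\in\{0,2\}$.
Moving $v$ to $A$ changes $\Phi$ by
\begin{equation}\label{eq:BA}
\alpha(v)-\theta(v)+[v\text{ lands}]-[v\text{ is stranded}]+\delta.
\end{equation}

Let $W$ be a minimal set of one-vertex islands meeting every inner member of $\F$ that contains a one-vertex island.
A vertex of $B$ is {\it relieved} if it is adjacent to a one-vertex island that is in $W$ or has a stranded neighbor.

\begin{claim}\label{cl:move}
Let $v\in B$ be neither stranded, nor free, nor relieved, and suppose that moving $v$ to $A$ preserves $\Phi$.
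Then $v$ does not land with $\alpha(v)=2$.
Moreover, if $v$ does not land, then $\pi(v)>\iota(v)$ or $\pi(v)\geq5$.
\end{claim}
\begin{proof}
Move $v$ and keep $X$.
As $v$ is not relieved, safe vertices stay safe, and the only sets that can become open are the $\pi(v)$ new inner sets.
The number of free vertices in $B$ does not change.
Hence $\Psi$ does not decrease.

Suppose that $v$ lands and $\alpha(v)=2$.
If $v$ becomes a one-vertex island, then the new inner sets contain $v$ and are not open.
If $v$ completes a $5$-cycle, then $\pi(v)=0$.
In both cases $\Psi$ changes by at most $9-10$, a contradiction.
If $v$ does not land, then $0\leq-10-9\iota(v)+11\pi(v)$, which gives the last assertion.
\end{proof}

\begin{claim}\label{cl:optimal}
For every optimal set $A$, a one-vertex island lies in at most two inner sets, a $5$-cycle island meets no inner set, and no edge joins a ring to an island.
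For the chosen pair $(A,X)$, there is no ring.
\end{claim}
\begin{proof}
A vertex $v$ of an island has $t(v)=0$.
After moving to $B$, it is neither stranded nor in a ring.
So \eqref{eq:AB} gives $\alpha(v)\leq2$, which proves the first two statements.

A vertex $u$ of a ring has $d_A(u)=4$ and $\pi(u)=0$.
By \eqref{eq:BA}, moving it changes $\Phi$ by $-\iota(u)$, so $\iota(u)=0$.
For the chosen pair, this contradicts Claim~\ref{cl:move}.
\end{proof}

For $v\in B$, let $\rho(v)$ be the number of rings after $v$ is moved to $A$.
Thus $\delta=\rho(v)$ in \eqref{eq:BA}.

\begin{claim}\label{cl:rho}
If $\rho(v)>0$, then $\rho(v)=1$, $v$ is big, $d_A(v)\geq3$, and $d_B(v)\in\{1,3\}$.
If also $d_B(v)=1$, then the neighbor of $v$ in $B$ has three neighbors in $B$.
\end{claim}
\begin{proof}
Let $K$ be a ring created by moving $v$, and let $u$ be any neighbor of $v$ on $K$. Then $d_A(u)=3$.
If $\pi(u)=\rho(u)=0$, then moving $u$ changes $\Phi$ by $-\iota(u)$.
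So $\iota(u)=0$, contrary to Claim~\ref{cl:move}.
Hence either $u$ has a leaf or $\rho(u)>0$.

A leaf of $u$ must be $v$, and then the claim holds.
If $\rho(u)>0$, then apply Lemma~\ref{lem:nested} to $H[B]$, with the vertices of $D$ of degree $6$ in the role of $D$.
In case (II), the neighbor $a$ of $v$ on $K$ has no leaf and $\rho(a)=0$, which we have just excluded.
So case (I) holds, and $d_A(v)=d_B(v)=3$.
\end{proof}

\begin{claim}\label{cl:B}
Let $v\in B$.
\begin{enumerate}[\rm(i)]
\item If $v\notin D$ or $v$ is stranded, then $\alpha(v)\geq4$.
\item If $v\in D$ is not stranded, then $\alpha(v)+\rho(v)\geq2$, with equality only if $v$ lands.
\item If $v\in D$ is neither stranded nor free, then $\alpha(v)+\rho(v)\geq3$.
If equality holds and $d_A(v)\geq3$, then $v$ is relieved.
\end{enumerate}
\end{claim}
\begin{proof}
In (i), $v$ does not land and $\rho(v)=0$.
So (i) and (ii) follow from \eqref{eq:BA}.

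For (iii), suppose that $\alpha(v)+\rho(v)=2$.
Then $v$ lands and the move preserves $\Phi$.
Since $d_A(v)\leq2$ and $\iota(v)=0$, we have $\rho(v)=0$ and $v$ is not relieved.
This contradicts Claim~\ref{cl:move}.
Now suppose that $\alpha(v)+\rho(v)=3$ and $d_A(v)\geq3$.
Then $v$ does not land and the move preserves $\Phi$.
Also $\pi(v)\leq\iota(v)$ and $\pi(v)\leq\alpha(v)\leq3$.
By Claim~\ref{cl:move}, $v$ is relieved.
\end{proof}

Call $v\in A$ {\it special} if $\alpha(v)=4$ and moving $v$ to $B$ creates a ring.
Such a vertex has $d_A(v)=4$ and lies in no inner set, so $t(v)=0$.
Moving it preserves $\Phi$.
For $v\in A$, let $p(v)$ be the number of open sets containing $v$.

\begin{claim}\label{cl:A}
Let $v\in A$ be a vertex that is not special and is not in an island.
\begin{enumerate}[\rm(i)]
\item We have $d_A(v)-t(v)+p(v)\leq\alpha(v)\leq3$.
\item If $v\in D$, $d_A(v)\leq3$, and $d_A(v)-t(v)+p(v)=3$, then $p(v)\leq t(v)$.
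\end{enumerate}
\end{claim}
\begin{proof}
(i) Suppose that $\alpha(v)\geq4$, and move $v$ to $B$.
By \eqref{eq:AB}, $v$ becomes stranded, $\alpha(v)=4$, and $\Phi$ is preserved.
As $v$ had no neighbor in $B$, all safe vertices stay safe.
If $v$ had a one-vertex pendant, then $v$ is now safe, contrary to (R2).
If it had a $5$-cycle pendant, then this is now an island meeting the inner set $N(v)$, contrary to Claim~\ref{cl:optimal}.
So $t(v)=0$ and $d(v)=4$.
If some member of $\F$ contains $v$ and misses $X$, then $X\cup\{v\}$ is peelable with $v$ first, contrary to (R2).
Otherwise $v$ is free, contrary to (R3).

(ii) By (i), $\alpha(v)=3$ and every inner set containing $v$ is open.
In particular, $v$ has no safe neighbor.
Move $v$ to $B$ and keep $X$.
Since $d_A(v)\leq3$, the vertex $v$ does not become stranded and creates no ring, so $\Phi$ is preserved.
The quantities in (R2) and (R3) do not decrease, and $\Psi$ changes by at most $10+9t(v)-11p(v)$.
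This is negative if $p(v)>t(v)$.
\end{proof}

\section{Coloring the two parts}\label{sec:color}

We color $B$ with $5,\ldots,k$ and then $A$ with $1,2,3,4$.
The islands are colored last.

\subsection*{The sets passed to $B$}

To each island $K$ we assign a nonempty set $F_K\subseteq B$ of vertices with a neighbor in $K$.
If $K$ is a single vertex $w$, then let $F_K=N(w)$.
If $K=u_0u_1u_2u_3u_4$, then we choose $F_K$ with the following property.

\begin{quote}
$(*)$ Suppose that $B$ is colored and $F_K$ is odd.
Then $K$ has two proper $4$-colorings, each making all the sets $N(u_i)$ odd, with the following feature.
For $v\in B$, the set of colors appearing an odd number of times on $N(v)\cap K$ differs between the two colorings if and only if $v\in F_K$.
\end{quote}

Suppose first that the sets $N_B(u_i)$ are not all equal.
Label $K$ so that $N_B(u_0)\neq N_B(u_2)$, and let $F_K$ be their symmetric difference.
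If $F_K$ is odd, then so is one of these two sets, and by symmetry we may assume that it is $N_B(u_0)$.
The colorings $(1,2,3,4,2)$ and $(3,2,1,4,2)$ then satisfy $(*)$.
If all the sets $N_B(u_i)$ are equal, then let $F_K$ be this common set, which is nonempty by Claim~\ref{cl:noisland}.
Now $(1,2,3,4,2)$ and $(2,1,3,4,1)$ satisfy $(*)$.

Let $\G$ consist of the sets $F\cap B$ with $F\in\F$ and $|F\cap B|\geq2$, together with the sets $F_K$ for the islands $K$ not in $W$.
A member of $\G$ is {\it live} if it contains no stranded vertex.

A vertex $v\in B$ lies in at most $\iota(v)$ of the sets $F_K$, and its private sets contribute nothing to $\G$.
So a stranded vertex $z$ lies in at most $\ell(z)-\alpha(z)\leq r-2$ members of $\G$, by Claim~\ref{cl:B}~(i).

For $v\in B$ that is not stranded, let $s(v)$ be the number of live sets containing $v$.
Let $b(v)$ be $s(v)$ plus the number of neighbors of $v$ in $B$ that are not leaves.
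The same count gives
\begin{equation}\label{eq:b}
b(v)\leq\ell(v)-\alpha(v),\quad\text{with strict inequality if $v$ is relieved.}
\end{equation}
If $v$ is also free, then every member of $\F$ containing $v$ contains a stranded vertex.
In that case $v$ has no private set, and
\begin{equation}\label{eq:free}
b(v)\leq4-\alpha(v).
\end{equation}

Let $D'$ be the set of vertices $v\in D\cap B$ such that $v$ is not free, $\pi(v)=0$, and $d_B(v)$ is positive and even.

\begin{claim}\label{cl:loads}
Let $v\in B$ be a vertex that is not stranded.
\begin{enumerate}[\rm(i)]
\item We have $b(v)\leq r-1$. If $v\in D'$, then $b(v)\leq r-2$.
\item If $v$ is a leaf of $u$, then $s(v)\leq r-2$. If also $d_B(u)$ is even, then $s(v)\leq r-3$.
\item If $v\in D$ and $d_B(v)=0$, then $v$ has a private set.
\item If $v$ is free, has no leaf, and $d_B(v)$ is even, then $N_A(v)$ consists of the two ends of a component of $H[A]$ that is a path on four vertices and meets no inner set.
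\end{enumerate}
\end{claim}
\begin{proof}
We use Claims~\ref{cl:rho} and~\ref{cl:B} throughout.
Recall that $\ell(v)\leq r+3$, and that $\ell(v)\leq r+2$ if $v\in D$.

(i) If $v\notin D$, then $\alpha(v)\geq4$ and \eqref{eq:b} applies.
If $v\in D$ is not free, then either $\alpha(v)\geq3$, or $\alpha(v)=2$ and $v$ is relieved, so \eqref{eq:b} applies again.
If $v$ is free, then \eqref{eq:free} gives $b(v)\leq2+\rho(v)\leq r-1$, since $\rho(v)=1$ only when $r=4$.
If $v\in D'$, then $\rho(v)=\pi(v)=0$, so $d_A(v)\geq\alpha(v)\geq3$.
Thus either $\alpha(v)\geq4$, or $\alpha(v)=3$ and $v$ is relieved. Hence $b(v)\leq r-2$.

(ii) If $\rho(v)=1$, then $d_B(u)=3$ and $s(v)=b(v)-1\leq r-2$.
So assume that $\rho(v)=0$.
As $d_A(v)\geq3$, the vertex $v$ does not land, and $\alpha(v)\geq3$.
If $v$ is free, then $b(v)\leq1\leq r-2$.
Otherwise $\alpha(v)\geq4$ or $v$ is relieved, so again $b(v)\leq r-2$.
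If $d_B(u)$ is even, then $u$ is not a leaf, and $s(v)=b(v)-1$.

(iii) Here $v$ is not big, so $d_A(v)=2$ and $\alpha(v)\geq3$. Hence $\pi(v)\geq1$, and $v$ has no leaf.

(iv) Here $d_B(v)\geq2$ and $\pi(v)=\rho(v)=0$, so $2\leq\alpha(v)\leq d_A(v)\leq2$.
Thus $v$ lands in a $5$-cycle, and $A\cup\{v\}$ is optimal.
Inner sets remain inner after this move, so the assertion follows from Claim~\ref{cl:optimal}.
\end{proof}

\subsection*{Coloring $B$}

The constraints on $B$ are the edges of $H[B]$, the members of $\G$, and the sets $N_B(v)$ for those $v\in D\cap B$ that have a leaf and have $d_B(v)$ even.
Remove all stranded vertices, and then all leaves.
By Claim~\ref{cl:loads}~(ii), each leaf lies in at most $r-1$ constraints at its turn.
This discards all the constraints $N_B(v)$.

Let $H'$ be the remaining graph, and let $\G'$ consist of the remaining members of $\G$.
Every vertex of $D'$ is in $H'$ and has the same neighbors there as in $H[B]$.
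By Claim~\ref{cl:loads}~(i), $(H',D',\G')$ is an $r$-system.
Suppose that $r=4$ and that a component of $H'$ is a $5$-cycle within $D'$.
It is then a component of $H[B]$, and its vertices have $d_A(v)\geq\alpha(v)\geq3$, so they have degree $6$.
Thus it is a ring, contrary to Claim~\ref{cl:optimal}.

By induction, $(H',D',\G')$ has a solution, which we extend to the removed vertices.
Now every member of $\G$ is odd.
The vertices $v\in D'$ for which $N_B(v)$ is not odd can be ordered as $v_1,\ldots,v_m$, with witnesses $G_1,\ldots,G_m\in\G'$.

If $x$ is special, then $r=4$, and $N_B(x)$ consists of the ends of a component $Q_x$ of $H[B]$ that is a path on four vertices.
Applying Claim~\ref{cl:optimal} to the optimal set $A\setminus\{x\}$, we see that no vertex of $Q_x$ has a neighbor in an island.
So $Q_x$ meets no member of $\G$. It also contains no vertex of $D'$.
Recolor $Q_x$ with four distinct colors.
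Then $N_B(v)$ is odd for all $v\in Q_x\cup\{x\}$.

Special vertices $x$ and $x'$ in different components of $H[A]$ have $Q_x\neq Q_{x'}$.
Otherwise, moving $x$ to $B$ would preserve $\Phi$, and then moving $x'$ would decrease it by \eqref{eq:AB}, since no new ring would be created.

\subsection*{Coloring $A$ outside the islands}

Let $S$ be the set of special vertices.
They have four neighbors in $A$, so they lie in no island or pendant.
Hence islands and pendants do not change if we replace $D$ by $D\setminus S$.

Color each path from Claim~\ref{cl:loads}~(iv) with four distinct colors.

Next, let $C$ be a component of $H[A]$ that is an obstruction with respect to $S$ and $D\setminus S$.
By Claim~\ref{cl:A}, it meets no open set.
Choose a special vertex $x\in C$ and give it a color from the palette of $B$, as follows.
Recolor the $5$-cycle formed by $x$ and $Q_x$, starting at $x$, with $5,6,7,8,6$.
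The four vertices of $Q_x$ still have odd neighborhoods.

Give the other four special vertices of $C$ the colors $1,2,3,4$, and properly color the subdividing vertices between them.
A subdividing vertex between $x$ and another special vertex $x'$ can then be colored, since it lies only in one edge and in the sets $N_A(x')\setminus\{x\}$ and $N_A(x)$.
Whichever of these subdividing vertices is colored last makes $N_A(x)$ odd.
If there is none, then $N_A(x)$ has four distinct colors.
A special vertex adjacent to $x$ has exactly three neighbors in $C-x$.
Thus $N_A(v)\setminus\{x\}$ is odd for every $v\in C$.

This step harms nothing else.
Indeed, $x$ lies in no member of $\F$ and in no inner set, it has neighbors only in $C\cup Q_x$, and $Q_x$ serves no special vertex outside $C$.

Finally, consider the components of $H[A]$ that are not islands and have not been colored.
Their union contains all open sets.
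By Claim~\ref{cl:A}, Lemma~\ref{lem:key} applies to this union, with its vertices in $D\setminus S$, the family of open sets, and its special vertices.
So we can color it in such a way that every open set is odd, and $N_A(v)$ is odd for each of its vertices $v\in D\setminus S$.

\subsection*{Coloring the islands}

Give each $5$-cycle island the first of its two colorings from $(*)$.
Such an island meets no inner set.

Each inner set that contains a one-vertex island will be made odd by the last such island to be colored.
By Claim~\ref{cl:optimal}, this forbids at most two colors at each one-vertex island.
First color, in any order, the one-vertex islands $K$ for which $F_K$ is not one of the witnesses $G_i$.

Then consider $i=m,m-1,\ldots,1$ in this order.
If $G_i=F_K$ for an island $K$, then we make $N_A(v_i)$ odd.
If $K$ is a single vertex, then this forbids at most one more color.
If $K$ is a $5$-cycle, then we switch to its second coloring if necessary.
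The islands handled afterwards correspond to sets $G_j$ with $j<i$, and $v_i\notin G_j$.
So these islands are either not adjacent to $v_i$ or, by $(*)$, have no effect on the parities in $N_A(v_i)$.

\subsection*{The coloring is a solution}

The coloring is proper.
Every $F\in\F$ is odd, because either $F$ is inner, or $|F\cap B|=1$, or $F\cap B\in\G$.

Let $P$ be the set of vertices in $B\setminus X$ that have a private set.
Let $T$ be the set of those $v_i$ whose witness $G_i$ comes from a member of $\F$.
We check that $N(v)$ is odd for every $v\in D$ outside $W\cup P\cup T\cup X$.

Suppose that $v\in A$.
If $v$ is in an island $K$, then $F_K$ is odd, and hence so is $N(v)$.
The special vertices and all other vertices of $A$ were treated above.

Suppose that $v\in B$.
We may assume that $d_B(v)$ is even.
If $v$ is stranded, then $N(v)$ is an inner set that we made odd.
Otherwise $d_B(v)>0$ by Claim~\ref{cl:loads}~(iii).
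If $v$ has a leaf, then $N_B(v)$ was a constraint on $B$.
If $v$ is free and has no leaf, then $N_A(v)$ has two distinct colors by Claim~\ref{cl:loads}~(iv).
In the remaining case $v\in D'$.
Then either $N_B(v)$ is odd, or $v=v_i$ for some $i$ and an island made $N_A(v)$ odd.

It remains to show that $W\cup P\cup T\cup X$ is peelable.
These four sets are disjoint. List them in this order, keeping the given orderings of $T$ and $X$.
\begin{itemize}
\item By the minimality of $W$, each $w\in W$ lies in a member of $\F$ that is contained in $A$ and meets $W$ only in $w$.
\item Each vertex of $P$ has a private set as its witness.
\item For $v_i\in T$, take $F\in\F$ with $F\cap B=G_i$. It contains no later vertex of $T$. It also misses $X$, since $G_i$ is live.
\item The vertices of $X$ keep their own witnesses.
\end{itemize}
Thus $(H,D,\F)$ has a solution.
This contradiction proves Theorem~\ref{thm:system}, and with it Theorem~\ref{thm:main}. \qed

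\section{Future directions}\label{sec:future}

Our argument leaves Conjecture~\ref{conj} unsettled for $\Delta\not\equiv3\pmod4$.
The step from $r$ to $r+4$ works for every $r\geq3$, so the restriction on $k$ comes only from the base cases.
In particular, a positive answer to the following question would prove the conjecture for all odd $\Delta$.

\begin{question}
Does every $6$-system have a solution?
\end{question}

Even values of $\Delta$ seem to need another idea.
The vertices of $D$ may then have load $k-1$, whereas Claim~\ref{cl:loads} relies on the bound $k-2$.
The smallest instance is whether every graph with maximum degree $4$ has an odd coloring with five colors.

Since the proof splits the palette, it also gives nothing for list coloring.
It would be interesting to know whether Theorem~\ref{thm:main} holds for arbitrary lists of size $k$.

\end{document}
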